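\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\boldsymbol\Phi}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[Spectra of multiple ergodic averages]{Mixed multifractal spectra of multiple ergodic averages for one-dimensional Markov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C45, 37D35, 37A44, 11K55}
\keywords{multiple ergodic averages; multifractal spectra; conditional variational formula; neutral periodic points; continued fractions}

\begin{abstract}
Fan, Liao and Ma asked for the Hausdorff dimension of the level sets of the averages
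$\frac1n\sum_{k<n}\phi(f^kx,f^{2kx},\ldots,f^{\ell k}x)$.
We answer this question for every $\ell$, every continuous $\phi$ and every mixing expanding Markov map $f$ of the interval. The answer is a conditional variational formula over measures invariant under the semigroup $k\mapsto mk+e$. It holds for countably many bounded observables at once, for maps with countably many branches and, under a saturation assumption, for maps with neutral periodic points. With finitely many branches, we also express the spectrum through an explicit nonlinear pressure.
\end{abstract}

\maketitle

\section{Introduction}

Besicovitch \cite{Bes} and Eggleston \cite{Egg} computed the Hausdorff dimension of the set of real numbers whose digits occur with given frequencies. One can just as well prescribe how often the $k$th digit agrees with the $2k$th, or how often a given block is seen at the three places $k$, $2k$ and $3k$ simultaneously. Conditions of this kind tie together digits that are arbitrarily far apart, and the sets they define are in general not invariant under the shift.

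In dynamical terms, one is given a map $f$ and a function $\phi$ of $\ell$ variables, and one considers the \emph{multiple ergodic averages}
\begin{equation}\label{mea}
\frac1n\sum_{k=0}^{n-1}\phi(f^kx,f^{2k}x,\ldots,f^{\ell k}x),
\end{equation}
which go back to Furstenberg \cite{Fur}. Fan, Liao and Ma \cite{FLM} posed the problem of finding the Hausdorff dimension of the set of points at which \eqref{mea} converges to a given value.

For $\ell=1$ the answer is a conditional variational formula. See \cite{BS,FFW} for expanding maps, \cite{JJOP} for maps with neutral fixed points and \cite{FJLR} for maps with infinitely many branches. Jaerisch and Takahasi \cite{JT} allowed both features, together with countably many observables. Arima \cite{Ari1,Ari2} has recently treated parabolic rational maps and smooth interval maps.

For $\ell\geq2$ the problem has been solved in special cases. Fan, Liao and Ma treated products of Rademacher functions, and Kifer \cite{Kif} treated frequencies that are typical for Bernoulli measures. Kenyon, Peres and Solomyak \cite{KPS} and Peres and Solomyak \cite{PS} solved the case of the product $x_kx_{2k}$ of binary digits. Fan, Schmeling and Wu \cite{FSW} solved the case of an arbitrary function of the digits $x_k,x_{qk},\ldots,x_{q^{\ell-1}k}$ on a full shift. Piecewise linear versions are in \cite{FLW,LR}, and the constraint $x_kx_{2k}x_{3k}=0$ is studied in \cite{PSSS}. These results rest on a splitting of the digits into independent families, such as $\{x_{iq^j}\}_{j\geq0}$ with $q\nmid i$. The splitting is lost when $\phi$ depends on neighboring digits, when some transitions are forbidden, or when $f$ is nonlinear. To our knowledge the problem has remained open in each of these situations; see the discussions in \cite{Fan,FSW}.

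In this paper we solve it in all three, for every $\ell$.

\subsection{Statement of the main result}

Let $S$ be a finite or countably infinite set with $\#S\geq2$. Let $\{I_a\}_{a\in S}$ be non-degenerate closed subintervals of $[0,1]$ with disjoint interiors. A \emph{Markov map} $f$ is given by branches $f_a\colon I_a\to[0,1]$ which are $C^1$ diffeomorphisms onto their images, with $|f_a'|\geq1$, such that each $f_aI_a$ either contains $I_b$ or misses its interior. A word or a sequence is \emph{admissible} if $f_aI_a\supset I_b$ whenever $b$ follows $a$ in it. For admissible words define $I(a)=I_a$ and $I(a\omega)=f_a^{-1}I(\omega)$. We always assume the following.

\begin{itemize}
\item[(M1)] There are a finite set $F_0\subset S$ and an integer $g\geq1$ such that, for all $a,b\in S$ and $n\geq g$, some $\lambda\in F_0^n$ makes $a\lambda b$ admissible.
\item[(M2)] $\sup_{|\omega|=n}|I(\omega)|\to0$ as $n\to\infty$.
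\item[(M3)] Let $v_n$ be the supremum, over admissible words $\omega$ of length $n$, of the oscillation of $\log|f_{\omega_0}'|$ on $I(\omega)$. Then $v_1<\infty$ and $v_n\to0$.
\end{itemize}
If $S$ is finite, then (M1) is topological mixing and (M3) follows from (M2).

Let $X$ be the space of admissible sequences $x=(x_k)_{k\geq0}$, with shift $\sigma$. For a finite set $F\subset S$ put $X_F=X\cap F^{\N\cup\{0\}}$, where $\N=\{1,2,\ldots\}$. We write $x_{<n}=x_0\cdots x_{n-1}$, and $[\omega]$ for the cylinder of a word $\omega$. Let $\pi x$ be the point of $\bigcap_nI(x_{<n})$, and put
\[
J=\pi X,\qquad \psi(x)=\log|f_{x_0}'(\pi x)|\geq0 .
\]
Away from the countably many endpoints of the intervals $I(\omega)$, the map $\pi$ is one-to-one and conjugates $\sigma$ to $f$.

To treat all $\ell$ at once, we use the space $Y=X^\N$ of sequences $y=(y^1,y^2,\ldots)$ and the maps
\[
\Theta_k\colon X\to Y,\qquad \Theta_kx=(\sigma^kx,\sigma^{2k}x,\sigma^{3k}x,\ldots).
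\]
For $\Phi\colon Y\to\R$ put
\[
\var_n\Phi=\sup\{|\Phi(y)-\Phi(\tilde y)|\colon y^r_{<n}=\tilde y^r_{<n}\text{ for all }r\leq n\}.
\]
An \emph{observable} is a bounded function $\Phi$ with $\var_n\Phi\to0$. Bounded functions of finitely many symbols are observables. So is $\phi(\pi y^1,\ldots,\pi y^\ell)$ for every continuous $\phi$ on $[0,1]^\ell$, and this choice gives the averages \eqref{mea}. For a sequence $\bP=(\Phi_i)_{i\geq1}$ of observables and $\ba\in\R^\N$, the level set is
\[
B(\bP,\ba)=\pi\Big\{x\in X\colon\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\Phi_i(\Theta_kx)=\alpha_i\ \ \forall i\geq1\Big\}.
\]

We now introduce the measures that describe these sets. For $0\leq e<m$ define $A_{m,e}\colon Y\to Y$ by
\[
A_{m,e}y=(\sigma^ey^m,\sigma^{2e}y^{2m},\sigma^{3e}y^{3m},\ldots),\quad\text{so that}\quad A_{m,e}\circ\Theta_k=\Theta_{mk+e}.
\]
We call a Borel probability measure $\nu$ on $Y$ \emph{affinely invariant} if
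\begin{equation}\label{inv}
\nu=\frac1m\sum_{e=0}^{m-1}(A_{m,e})_*\nu\qquad\forall m\geq1 .
\end{equation}
Let $\M_F$ be the set of affinely invariant measures on $X_F^\N$, and let $\M$ be the union of the $\M_F$ over all finite $F\subset S$. Let $W_r=y^r_{<r}$ be the word formed by the first $r$ symbols of the $r$th coordinate. The \emph{entropy} and the \emph{Lyapunov exponent} of $\nu\in\M$ are
\[
h(\nu)=\inf_{r\geq1}\frac1rH_\nu(W_r\mid W_1,\ldots,W_{r-1}),\qquad\chi(\nu)=\int\psi(y^1)\,d\nu(y),
\]
where $H$ denotes Shannon entropy. Put $\dim(\nu)=h(\nu)/\chi(\nu)$ if $\chi(\nu)>0$, and $\dim(\nu)=0$ otherwise.

If $\mu$ is a $\sigma$-invariant measure on some $X_F$, then the product $\mu^{\N}$ belongs to $\M$. Its entropy and exponent are the usual $h(\mu)$ and $\chi(\mu)=\int\psi\,d\mu$. We call $f$ \emph{expanding} if $\chi(\mu)$ is bounded away from zero over all such $\mu$. Following \cite{JT}, we call $f$ \emph{saturated} if for every $t<\dim_HJ$ there is such a $\mu$ with $h(\mu)>t\chi(\mu)$. Finally, put $\beta_\infty=\inf\{t>0\colon\sum_a|I_a|^t<\infty\}$ and
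\[
\M(d,\epsilon)=\Big\{\nu\in\M\colon\Big|\int\Phi_i\,d\nu-\alpha_i\Big|<\epsilon\text{ for }1\leq i\leq d\Big\}.
\]

\begin{maintheorem}[Conditional variational formulas for multiple averages]
Let $f$ be a Markov map satisfying {\rm(M1)--(M3)}. Let $\bP$ be a sequence of observables and let $\ba\in\R^\N$.

\smallskip
\noindent{\rm(a)} $B(\bP,\ba)\neq\emptyset$ if and only if $\M(d,\epsilon)\neq\emptyset$ for all $d\geq1$ and $\epsilon>0$.

\smallskip
\noindent{\rm(b)} Assume that $f$ is expanding or saturated. If $B(\bP,\ba)\neq\emptyset$, then
\[
\dim_HB(\bP,\ba)=\lim_{d\to\infty}\lim_{\epsilon\to0}\sup\{\dim(\nu)\colon\nu\in\M(d,\epsilon)\},
\]
and this number is at least $\beta_\infty$. It equals $\dim_HJ$ if some $\nu\in\M$ satisfies $\chi(\nu)=0$ and $\int\Phi_i\,d\nu=\alpha_i$ for all $i$.

\smallskip
\noindent{\rm(c)} Assume that $S$ is finite and $f$ is expanding. Then $B(\bP,\ba)\neq\emptyset$ if and only if some $\nu\in\M$ satisfies $\int\Phi_i\,d\nu=\alpha_i$ for all $i$. In that case
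\[
\dim_HB(\bP,\ba)=\max\Big\{\dim(\nu)\colon\nu\in\M,\ \int\Phi_i\,d\nu=\alpha_i\ \ \forall i\geq1\Big\}.
\]
\end{maintheorem}

The set $\M$ and the function $h$ depend only on the transition matrix, not on $\ell$ or on the observables. The theorem applies to the Gauss map and to the R\'enyi map, and hence to regular and backward continued fractions (Section \ref{verif}). Unlike \cite{JT}, we do not treat unbounded observables.

\subsection{A pressure formula and a flat spectrum}

When $S$ is finite, the spectrum can be obtained from explicit finite sums. For an observable $\Phi$ and an admissible word $\omega$ of length $N$, put
\[
U_N(\omega)=\max_{x\in[\omega]}\sum_{k=1}^N\frac{\Phi(\Theta_kx)}{k}.
\]
Summing over admissible words only, define
\[
Z_N(\Phi)=\sum_{\omega_0}\bigg(\sum_{\omega_1}\Big(\cdots\Big(\sum_{\omega_{N-1}}e^{NU_N(\omega)}\Big)^{\frac{N-1}{N}}\cdots\Big)^{\frac23}\bigg)^{\frac12}.
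\]
We regard $\psi$ as the observable $\psi(y^1)$.

\begin{theorem}[Pressure formula]\label{pressure}
Assume that $S$ is finite.

\smallskip
\noindent{\rm(a)} For every observable $\Phi$, the following limit exists and satisfies
\[
P(\Phi):=\lim_{N\to\infty}\frac{\log Z_N(\Phi)}{\log N}=\max_{\nu\in\M}\Big\{h(\nu)+\int\Phi\,d\nu\Big\}.
\]

\noindent{\rm(b)} Let $f$ be expanding, $\bP=(\Phi_1,\ldots,\Phi_d)$ and $\ba\in\R^d$. Then $B(\bP,\ba)\neq\emptyset$ if and only if $P(q\cdot(\bP-\ba))\geq0$ for all $q\in\R^d$. In that case $\dim_HB(\bP,\ba)$ is the unique solution $t$ of
\[
\inf_{q\in\R^d}P\big(q\cdot(\bP-\ba)-t\psi\big)=0 .
\]
\end{theorem}

In particular, for $fx=bx\bmod1$ the spectrum of any finite family of averages \eqref{mea} is a concave function on a compact convex set. It is the Legendre transform
\[
\dim_HB(\bP,\ba)=\frac1{\log b}\inf_{q\in\R^d}\big(P(q\cdot\bP)-q\cdot\ba\big).
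\]

Neutral points change the picture. For binary digits, the set on which $x_k\neq x_{2k}$ has frequency $\alpha$ has dimension
$\frac12-\frac12(\alpha\log_2\alpha+(1-\alpha)\log_2(1-\alpha))$ by \cite{FLM}. Consider instead the map
\begin{equation}\label{farey}
f_0x=\frac{x}{1-x}\ \text{ on }\ I_0=[0,\tfrac12],\qquad f_1x=\frac{2x-1}{x}\ \text{ on }\ I_1=[\tfrac12,1].
\end{equation}
It is topologically conjugate to the doubling map and has two neutral fixed points.

\begin{theorem}[A flat spectrum]\label{flat}
For the map \eqref{farey} and every $\alpha\in[0,1]$,
\[
\dim_H\pi\Big\{x\in X\colon\lim_{n\to\infty}\frac1n\#\{k<n\colon x_k\neq x_{2k}\}=\alpha\Big\}=1 .
\]
\end{theorem}

Note that the frequency is $0$ at both neutral points, and yet the whole spectrum is flat.

\subsection{Method of proof and outline of the paper}

The plan of the proof is taken from Jaerisch and Takahasi \cite{JT}. The constraint is relaxed by $\epsilon$, and points of the exact level set are built by passing through a sequence of measures of increasing accuracy. Their key idea for the upper bound is to add a small multiple of a fixed measure of positive free energy. This turns an almost non-negative free energy into a positive one, however small the Lyapunov exponent may be. Here the same device also absorbs the error made in passing to a finite alphabet.

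Two further ingredients are needed for multiple averages. The first is to average over $k$ with the weights $1/k$. A lower bound on Hausdorff dimension gives an entropy bound at every scale, so it survives this averaging, and the limit measures satisfy \eqref{inv}. The use of logarithmic averages to gain dilation invariance is borrowed from Tao \cite{Tao} and Frantzikinakis and Host \cite{FH}. Condition \eqref{inv} is a relative of the strong stationarity of Furstenberg and Katznelson \cite{FK}. Nested sums with fractional exponents appear in \cite{McM,KPS,PSSS,FSW}.

The second ingredient replaces the splitting into independent families. We cover almost all integers by disjoint finite \emph{tiles} which are almost closed under both $k\mapsto k+1$ and $k\mapsto mk$ for $m\leq\ell$. This is a Rokhlin lemma in the spirit of \cite{OW}, and we prove it using the characters $k^{i\tau}$. Independent samples of an affinely invariant measure are then written on the tiles.

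Section \ref{prelim} develops these two ingredients, and Section \ref{proofs} proves the Main Theorem. Section \ref{verif} verifies the assumptions for the examples. Section \ref{last} proves Theorems \ref{pressure} and \ref{flat}.

\section{Preliminaries on affinely invariant measures}\label{prelim}

\subsection{Lengths of cylinders and free energy}

Write $S_n\psi=\sum_{k<n}\psi\circ\sigma^k$, and put
\[
D_n=v_1+\cdots+v_n-\log\min_{b\in F_0}|I_b| .
\]
The sequence $D_n$ is non-decreasing and $D_n=o(n)$. By (M1), the composition of the $n$ branches along $x_{<n}$ maps $I(x_{<n})$ onto an interval containing some $I_b$ with $b\in F_0$. The mean value theorem gives
\begin{equation}\label{length}
\big|\log|I(x_{<n})|+S_n\psi(x)\big|\leq D_n .
\end{equation}
Let $C_0$ be an upper bound for $\psi$ on the cylinders $[a]$, $a\in F_0$.

Since $\sum_{|\omega|=n}|I(\omega)|\leq1$, \eqref{length} implies $h(\mu)\leq\chi(\mu)$ for every $\sigma$-invariant measure $\mu$ on $X_F$. By \eqref{inv}, the first marginal of $\nu\in\M$ differs from its image under $\sigma$ by at most $2/m$ in total variation, for every $m$. So this marginal is $\sigma$-invariant. In particular, $\inf_\M\chi>0$ if $f$ is expanding.

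Each $\M_F$ is compact and convex. The conditional entropies in the definition of $h$ are continuous and concave functions of a measure on $X_F^\N$. Hence $h$ is concave and upper semicontinuous on $\M_F$, with $0\leq h\leq\log\#F$. We write
\[
\E_t=h-t\chi
\]
for the \emph{free energy}, both on $\M$ and for $\sigma$-invariant measures.

\subsection{Logarithmic averages}

Put $L_N=\sum_{k=1}^N1/k$ and $\langle u_k\rangle_N=L_N^{-1}\sum_{k=1}^Nu_k/k$.

\begin{lemma}\label{log}
Suppose that $\sum_{k=1}^n|u_k|\leq Kn$ for all $n$. Then for every $m\geq1$,
\[
\Big\langle\frac1m\sum_{e=0}^{m-1}u_{mk+e}\Big\rangle_N=\langle u_k\rangle_N+O_m(K/L_N).
\]
Moreover, $\liminf_N\langle u_k\rangle_N\geq\liminf_n\frac1n\sum_{k=1}^nu_k$.
\end{lemma}

\begin{proof}
For $n=mk+e$ we have $0\leq\frac1{mk}-\frac1n\leq\frac{2m}{n^2}$, and partial summation gives $\sum_n|u_n|/n^2\leq2K$. So $L_N$ times the left-hand side equals $\sum_{m\leq n<m(N+1)}u_n/n+O_m(K)$. The terms with $n<m$ or $N<n<m(N+1)$ contribute $O_m(K)$. This proves the first assertion. The second follows by partial summation.
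\end{proof}

A compact subset of $X$ uses finitely many symbols at each place. Let $\mu$ be a compactly supported measure on $X$. If $k\geq r-1$, then the words $W_1,\ldots,W_{r-1}$ of $\Theta_kx$ are determined by $x_{<rk}$. Hence for $1\leq n\leq r$,
\begin{equation}\label{past}
H_{(\Theta_k)_*\mu}(y^r_{<n}\mid W_1,\ldots,W_{r-1})\geq\sum_{e=0}^{n-1}H_\mu(x_{rk+e}\mid x_{<rk+e}).
\end{equation}

\begin{lemma}\label{limit}
Let $F$ be finite and let $\mu_N$ be probability measures on $X_F$. Suppose that $\nu_N=\langle(\Theta_k)_*\mu_N\rangle_N$ converges to $\nu$ along a sequence of $N$. Then $\nu\in\M_F$, and along this sequence
\[
h(\nu)\geq\limsup_N\big\langle H_{\mu_N}(x_k\mid x_{<k})\big\rangle_N .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be continuous on $X_F^\N$. Apply Lemma \ref{log} to $u_k=\int\Phi\circ\Theta_k\,d\mu_N$ and use $A_{m,e}\circ\Theta_k=\Theta_{mk+e}$. In the limit this gives \eqref{inv}.

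Now let $u_k=H_{\mu_N}(x_k\mid x_{<k})\in[0,\log\#F]$, and fix $r$. By concavity, \eqref{past} and Lemma \ref{log},
\[
\frac1rH_{\nu_N}(W_r\mid W_1,\ldots,W_{r-1})\geq\Big\langle\frac1r\sum_{e<r}u_{rk+e}\Big\rangle_N-o(1)=\langle u_k\rangle_N-o(1).
\]
Let $N\to\infty$ and then take the infimum over $r$.
\end{proof}

\subsection{A multiplicative tiling of the integers}

For $z,r\in\N$, define the \emph{block}
\[
Q(z,r)=\{rz,rz+1,\ldots,rz+r-1\}.
\]

\begin{lemma}\label{tile}
Let $\ell\geq2$, $\epsilon>0$ and $r_0\in\N$. There are a finite set $R\subset\N$ with $\min R=r_0$ and a set $\Gamma\subset\N$ such that the following holds.
\begin{itemize}
\item[(a)] The blocks $Q(z,r)$ with $(z,r)\in\Gamma\times R$ are pairwise disjoint.
\item[(b)] Put $R^\circ=\{r\in R\colon mr\in R\text{ for }1\leq m\leq\ell\}$. The union of the blocks with $(z,r)\in\Gamma\times R^\circ$ has lower density greater than $1-\epsilon$.
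\end{itemize}
\end{lemma}

We call $\bigcup_{r\in R}Q(z,r)$ the \emph{tile} with base $z\in\Gamma$.

\begin{proof}
Below, $p$ and $p'$ range over the primes not exceeding $\ell$. Choose an integer $M>\ell$ and $\eta\in(0,1/6)$ with $2\ell(6\eta+\ell/M)<\epsilon$. For a vector $c=(c_p)$ with entries in $\{0,\ldots,M-1\}$, put $n(c)=\prod_pp^{c_p}$. Let $R$ be the set of all numbers $r_0n(c)$.

The numbers $\log p'$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, for each $p$ there is $\tau_p\geq2$ with the following property. The function
\[
\varphi_p(s)=M\tau_p\log s\in\R/M\mathbb Z\qquad(s>0)
\]
takes at $p$ a value within $\eta/(\ell M)$ of $1$, and at every $p'\neq p$ a value within $\eta/(\ell M)$ of $0$. It follows that, in $\R/M\mathbb Z$,
\begin{equation}\label{phase}
|\varphi_p(n(c)s)-\varphi_p(s)-c_p|<\eta\qquad\text{for all $c$, $s$ and $p$.}
\end{equation}
Let $\Gamma$ be the set of $z\in\N$ such that $\varphi_p(r_0s)\in(\eta,1-\eta)$ for all $p$ and all real $s\in[z,z+1]$.

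Let $z\in\Gamma$, $r=r_0n(c)$ and $k\in Q(z,r)$. By \eqref{phase}, $\varphi_p(k)\in(c_p,c_p+1)$ for every $p$. So $k$ determines $c$, hence $r$, hence $z=\lfloor k/r\rfloor$. This proves (a).

Conversely, suppose that for every $p$ there is an integer $0\leq c_p<M-\ell$ with $\varphi_p(k)\in(c_p+3\eta,c_p+1-3\eta)$. Then $r=r_0n(c)$ belongs to $R^\circ$, and $s=k/r$ satisfies $\varphi_p(r_0s)\in(2\eta,1-2\eta)$ by \eqref{phase}. If $k$ is large, then $\varphi_p(r_0\,\cdot)$ varies by less than $\eta$ on $[\lfloor s\rfloor,\lfloor s\rfloor+1]$. Thus $\lfloor s\rfloor\in\Gamma$ and $k\in Q(\lfloor s\rfloor,r)$.

Hence, for every large $k$ outside the union in (b), some $\varphi_p(k)$ lies in a fixed finite union $E$ of arcs, of relative length at most $\kappa=6\eta+\ell/M$. In any interval $[s,se^{1/\tau_p}]$, the set $\varphi_p^{-1}E$ has relative measure at most $\kappa e^{1/\tau_p}\leq2\kappa$. So its intersection with $[1,n]$ has measure at most $2\kappa n$. This intersection consists of $O(\log n)$ intervals, and therefore contains at most $2\kappa n+O(\log n)$ integers. Summing over $p$ proves (b).
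\end{proof}

\subsection{Writing samples on tiles}\label{write}

Suppose we are given an infinite family of pairwise disjoint blocks $Q(z,r)$ with $r>g$. Suppose that each block is assigned to a tile with base $z$, and that each tile carries a point $y\in Y$. The \emph{core} of a block consists of its first $r-g$ elements. Put $W_r'=y^r_{<r-g}$.

We define $x\in X$ as follows. On the core of $Q(z,r)$ we write the word $W'_r$ of the point carried by its tile. The gaps left between the cores have length at least $g$. We fill them with symbols of $F_0$ by a fixed rule, using (M1).

\begin{lemma}\label{plant}
Let $Q=Q(z,r)$ be a block of the family, and let $y$ be the point carried by its tile.
\begin{itemize}
\item[(a)] Suppose that the blocks $Q(z,mr)$, $1\leq m\leq\ell$, all belong to the family and to this tile. Then for every observable $\Phi$,
\[
\Big|\sum_{k\in Q}\Phi(\Theta_kx)-\sum_{e<r}\Phi(A_{r,e}y)\Big|\leq r\var_\ell\Phi+2(g+\ell)\sup|\Phi| .
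\]
\item[(b)] The sum of $\psi(\sigma^kx)$ over the core of $Q$ is at most $S_{r-g}\psi(y^r)+2D_r$.
\item[(c)] Suppose that $y$ is random, with a compactly supported law $\rho$. Then the words on the cores of any finite set of blocks $Q(z,r)$ of this tile have joint entropy at least $\sum_rH_\rho(W_r'\mid W_1,\ldots,W_{r-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=rz+e$ with $0\leq e<r-g-\ell$, and let $m\leq\ell$. The places $mk,\ldots,mk+\ell-1$ lie in the core of $Q(z,mr)$. So $\sigma^{mk}x$ and $\sigma^{me}y^{mr}$ have the same first $\ell$ symbols, and $|\Phi(\Theta_kx)-\Phi(A_{r,e}y)|\leq\var_\ell\Phi$. At most $g+\ell$ values of $e$ remain. This proves (a). Part (b) follows from \eqref{length}. Part (c) is the chain rule, applied in increasing order of $r$.
\end{proof}

\section{Proof of the main result}\label{proofs}

In Section \ref{upper} we pass from measures on a level set to affinely invariant measures. In Section \ref{lower} we go in the opposite direction. Section \ref{end} combines the two.

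\subsection{Upper bound on dimension}\label{upper}

\begin{prop}\label{up}
Let $\mu$ be a compactly supported probability measure on $X$ such that $\langle\int\Phi_i\circ\Theta_k\,d\mu\rangle_N\to\alpha_i$ for every $i$. Let $d\geq1$ and $\eta>0$.
\begin{itemize}
\item[(a)] The set $\M(d,\eta)$ is not empty.
\item[(b)] Suppose moreover that $t>0$, that $\sum_a|I_a|^t<\infty$, and that for some $C$ we have $\mu[\omega]\leq C|I(\omega)|^t$ for all admissible $\omega$. Then there is $\nu\in\M(d,\eta)$ with $\E_t(\nu)>-\eta$.
\end{itemize}
\end{prop}

\begin{proof}
We first replace $\mu$ by a measure on a finite alphabet, and then apply Lemma \ref{limit}. Let $\epsilon>0$. The implied constants below may depend on $f$, $t$ and $\sup|\Phi_i|$ for $i\leq d$, but not on $\epsilon$.

Choose $\ell\geq2$ with $\var_\ell\Phi_i\leq\epsilon$ for $i\leq d$. Choose $r_0>g$ such that $g+\ell\leq\epsilon r_0$, and $D_r\leq\epsilon r$ for $r\geq r_0$. Let $R$ and $\Gamma$ be given by Lemma \ref{tile}, and put $\rho=\langle(\Theta_k)_*\mu\rangle_N$. By Lemma \ref{log}, if $N$ is large then
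\begin{equation}\label{up1}
\Big|\frac1r\sum_{e<r}\int\Phi_i\circ A_{r,e}\,d\rho-\alpha_i\Big|\leq\epsilon\qquad(r\in R,\ i\leq d).
\end{equation}

In case (b), we need a corresponding estimate for the free energy. Put
\[
w_k=H_\mu(x_k\mid x_{<k})-t\int\psi\circ\sigma^k\,d\mu .
\]
These numbers are finite because $\mu$ has compact support. The assumption on $\mu$ and \eqref{length} give
\begin{equation}\label{frost}
\sum_{k<n}w_k=H_\mu(x_{<n})-t\int S_n\psi\,d\mu\geq-\log C-tD_n=o(n).
\end{equation}
Compare the law of $x_k$ with the probability vector proportional to $(|I_a|^t)_a$. By the Gibbs inequality and \eqref{length},
\[
w_k\leq C_1:=tD_1+\max\Big\{0,\log\sum_a|I_a|^t\Big\}.
\]
So $|w_k|\leq2C_1-w_k$. By \eqref{frost}, Lemma \ref{log} applies to $w_k$ and gives $\liminf_N\langle w_k\rangle_N\geq0$. For $r\in R$, concavity and \eqref{past} now yield, as $N\to\infty$,
\begin{align*}
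H_\rho(W_r'\mid W_1,\ldots,W_{r-1})-t\int S_{r-g}\psi(y^r)\,d\rho
&\geq\Big\langle\sum_{e<r-g}w_{rk+e}\Big\rangle_N-o(1)\\
&\geq r\langle w_k\rangle_N-gC_1-o(1).
\end{align*}
Hence, for large $N$ and every $r\in R$,
\begin{equation}\label{up2}
H_\rho(W_r'\mid W_1,\ldots,W_{r-1})-t\int S_{r-g}\psi(y^r)\,d\rho\geq-(C_1+1)\epsilon r .
\end{equation}

Fix such an $N$. Let the tiles carry independent samples of $\rho$, and write them on all the blocks as in Section \ref{write}. Let $\mu'$ be the law of the resulting sequence. Since $\rho$ has compact support and $R$ is finite, $\mu'$ is supported on $X_F$ for some finite $F$.

By Lemma \ref{tile}(b), Lemma \ref{plant}(a) and \eqref{up1},
\[
\limsup_{n\to\infty}\Big|\frac1n\sum_{k<n}\int\Phi_i\circ\Theta_k\,d\mu'-\alpha_i\Big|=O(\epsilon)\qquad(i\leq d).
\]
In case (b), consider the blocks contained in $[0,n)$. For large $n$, their cores cover all but $3\epsilon n$ places of $[0,n)$. Apart from at most $\max R$ of them, the uncovered places carry symbols of $F_0$, and there $\psi\leq C_0$. The independence of the tiles, Lemma \ref{plant}(b),(c) and \eqref{up2} give
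\[
\liminf_{n\to\infty}\frac1n\Big(H_{\mu'}(x_{<n})-t\int S_n\psi\,d\mu'\Big)\geq-O(\epsilon).
\]

Let $\nu$ be a limit point of $\langle(\Theta_k)_*\mu'\rangle_{N'}$ as $N'\to\infty$. By Lemmas \ref{log} and \ref{limit}, we have $\nu\in\M_F$ and $|\int\Phi_i\,d\nu-\alpha_i|=O(\epsilon)$ for $i\leq d$. In case (b) we also have $\E_t(\nu)\geq-O(\epsilon)$. It remains to take $\epsilon$ small.
\end{proof}

The next lemma covers the values of $t$ left out of part (b).

\begin{lemma}\label{infty}
If $t>0$ and $\sum_a|I_a|^t=\infty$, then $\E_t(\mu)$ is unbounded above on the $\sigma$-invariant measures $\mu$ with finite alphabet.
\end{lemma}

\begin{proof}
For a finite set $F\subset S$, put $Z=\sum_{a\in F}|I_a|^t$ and $p_a=|I_a|^t/Z$. Choose the symbols at the multiples of $g+1$ independently with law $(p_a)_{a\in F}$, and join them by fixed words of $F_0^g$. Let $\mu$ be the average of the first $g+1$ shifts of the law of this sequence. With $\Lambda=-\sum_ap_a\log|I_a|$, we have
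\[
(g+1)h(\mu)\geq t\Lambda+\log Z,\qquad(g+1)\chi(\mu)\leq\Lambda+D_1+gC_0 .
\]
So $(g+1)\E_t(\mu)\geq\log Z-t(D_1+gC_0)$, which tends to $\infty$ as $F$ increases to $S$.
\end{proof}

\subsection{Lower bound on dimension}\label{lower}

We have to pass through a sequence of measures $\nu_j$. An abrupt change of measure at a place $n$ would spoil $\Phi(\Theta_kx)$ for all $k\in[n/2,n]$, which is not a negligible range. We therefore let the tiles for $\nu_j$ overwrite those for $\nu_{j-1}$ gradually.

\begin{prop}\label{low}
Let $\nu_j\in\M$ and $\eta_j>0$ for $j\geq1$. There are a compactly supported probability measure $\mu$ on $X$, integers $N_1<N_2<\cdots$ and numbers $\theta_n\in[0,1]$ with the following property. For $j\geq2$, $N_j\leq n<N_{j+1}$ and a function $G$ on $\M$, write
\[
[G]_n=\theta_nG(\nu_{j-1})+(1-\theta_n)G(\nu_j).
\]
Then for $\mu$-almost every $x$ and all sufficiently large $n$,
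\begin{align}
\Big|\frac1n\sum_{k<n}\Phi_i(\Theta_kx)-\Big[\int\Phi_i\Big]_n\Big|&\leq\eta_j\qquad(i\leq j),\label{low1}\\
-\log|I(x_{<n+1})|&\leq n([\chi]_n+\eta_j),\label{low2}\\
-\log\mu[x_{<n}]&\geq n([h]_n-\eta_j).\label{low3}
\end{align}
\end{prop}

\begin{proof}
\noindent{\it Step 1: Construction of $\mu$.}
Take finite sets $F_0\subset F_1\subset\cdots$ with $\nu_j\in\M_{F_j}$. Take a non-decreasing sequence $K_j\geq1$ such that $K_j$ bounds $|\Phi_1|,\ldots,|\Phi_j|$, $\log\#F_j$, and $\psi$ on the cylinders $[a]$ with $a\in F_j$. Choose a decreasing sequence $\epsilon_j\in(0,1/10)$ and an increasing sequence $\ell_j\geq2$ such that
\[
20K_{j+1}\epsilon_j\leq\eta_{j+1},\qquad\var_{\ell_j}\Phi_i\leq\epsilon_j\quad(i\leq j+1).
\]
Apply Lemma \ref{tile} successively with $\ell_j$ and $\epsilon_j$, to obtain sets $R_j$, $R_j^\circ$ and $\Gamma_j$. We take $r_j=\min R_j$ so large that
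\begin{equation}\label{rj}
\epsilon_jr_j\geq g+2\ell_j+\max R_{j-1},\qquad D_r\leq\epsilon_jr\quad(r\geq r_j),
\end{equation}
where $\max R_0=0$. We refer to the resulting blocks and tiles as those of \emph{level} $j$.

The integers $N_j$ are chosen last, in increasing order. Each requirement below asks only that $N_j$ be large in terms of $N_{j-1}$ and of the data just fixed.

A tile of level $j$ is \emph{active} if its base is at least $N_j$. A block is \emph{kept} if its tile is active and the block meets no active tile of a higher level. The kept blocks are pairwise disjoint, and Step 2 shows that there are infinitely many of them. Let each active tile of level $j$ carry an independent sample of $\nu_j$. Write these samples on the kept blocks as in Section \ref{write}, and let $\mu$ be the law of the resulting sequence $x$.

The active tiles of levels higher than $j$ lie in $[r_{j+1}N_{j+1},\infty)$. Hence $x_k\in F_j$ for $k\leq N_{j+1}$, and $\mu$ has compact support.

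\medskip
\noindent{\it Step 2: Most places lie in good blocks.}
Call a block $Q(z,r)$ of level $j$ \emph{good} if $r\in R_j^\circ$ and all the blocks $Q(z,mr)$, $1\leq m\leq\ell_j$, of its tile are kept. Fix $j\geq2$ and $N_j\leq n<N_{j+1}$, and put $\epsilon=\epsilon_{j-1}$. Let $\mathcal G_n$ be the family of good blocks of levels $j-1$ and $j$ contained in $[0,n)$. We claim that $\mathcal G_n$ covers all but $8\epsilon n$ places of $[0,n)$.

Consider the following conditions on $k<n$:
\begin{itemize}
\item[(i)] $k$ lies in a block $Q(z,r)$ of level $j$ with $r\in R_j^\circ$;
\item[(ii)] $k$ lies in a block $Q(z',r')$ of level $j-1$ with $r'\in R_{j-1}^\circ$ and $z'\geq N_{j-1}$;
\item[(iii)] $Q(z',r')\subset Q(z,r)\subset[0,n)$.
\end{itemize}
If $N_j$ is large, then by Lemma \ref{tile}(b) each of (i) and (ii) fails for at most $2\epsilon n$ values of $k$. At most $n/r_j+1$ blocks of level $j$ meet $[0,n)$. Each of them meets at most two blocks of level $j-1$ which it does not contain. So (iii) excludes at most
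\[
2(n/r_j+1)\max R_{j-1}+\max R_j\leq4\epsilon n
\]
further values of $k$, by \eqref{rj} and for $N_j$ large.

Suppose that $k$ satisfies (i)--(iii). For $m\leq\ell_j$, the block $Q(z,mr)$ lies below $mr(z+1)\leq2\ell_jk<r_{j+1}N_{j+1}$. So it meets no active tile of level higher than $j$. If $z\geq N_j$, it follows that $Q(z,r)$ is good.

If $z<N_j$, let $m\leq\ell_{j-1}$. By (iii), we have $Q(z',mr')\subset Q(z,mr)$. The latter block belongs to an inactive tile of level $j$, so by Lemma \ref{tile}(a) it meets no active tile of that level. Thus $Q(z',mr')$ is kept, and $Q(z',r')$ is good. This proves the claim.

Let $n'\in[(1-8\epsilon)n,n]$ be the number of places covered by $\mathcal G_n$. Define $\theta_n$ to be the proportion of these places that lie in blocks of $\mathcal G_n$ of level $j-1$.

\medskip
\noindent{\it Step 3: The law of large numbers.}
For $Q=Q(z,r)\in\mathcal G_n$, let $y$ denote the sample carried by its tile. Put
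\[
\Sigma_i=\sum_{Q\in\mathcal G_n}\sum_{e<r}\Phi_i(A_{r,e}y)\quad(1\leq i\leq j),\qquad\Sigma_\psi=\sum_{Q\in\mathcal G_n}S_r\psi(y^r).
\]
Note that $S_r\psi(y^r)=\sum_{e<r}\psi((A_{r,e}y)^1)$. By \eqref{inv}, the means of $\Sigma_i$ and $\Sigma_\psi$ are exactly $n'[\int\Phi_i]_n$ and $n'[\chi]_n$.

For each tile, take minus the logarithm of the probability of the words that appear on the cores of its blocks in $\mathcal G_n$. Let $\Sigma_h$ be the sum of these quantities over the tiles. The tiles are independent and $x_{<n}$ determines these words, so
\[
-\log\mu[x_{<n}]\geq\Sigma_h .
\]
For $\nu=\nu_{j-1}$ or $\nu_j$, the definition of $h$ gives
\[
H_\nu(W_r'\mid W_1,\ldots,W_{r-1})\geq rh(\nu)-g\log\#F_j .
\]
By Lemma \ref{plant}(c) and \eqref{rj}, the mean of $\Sigma_h$ is therefore at least $n'[h]_n-\epsilon K_jn$.

Grouped by tiles, each of these $j+2$ sums is a sum of at most $n$ independent random variables. Each variable is almost surely bounded by a constant $K_j'$ that does not depend on $n$ or on the choice of $N_j$. (For $\Sigma_h$, only finitely many patterns of words are possible on a tile.) By Hoeffding's inequality, each sum differs from its mean by more than $\epsilon n$ with probability at most $2\exp(-\epsilon^2n/(2K_j'^2))$. Choose $N_j$ so large that
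\[
\sum_{n\geq N_j}2(j+2)\exp\big(-\epsilon^2n/(2K_j'^2)\big)\leq2^{-j}.
\]
By the Borel--Cantelli lemma, almost surely all the sums are within $\epsilon n$ of their means for all large $n$.

By Step 2, Lemma \ref{plant}(a) and \eqref{rj},
\[
\Big|\sum_{k<n}\Phi_i(\Theta_kx)-\Sigma_i\Big|\leq11\epsilon K_jn .
\]
Since $n-n'\leq8\epsilon n$ and $20\epsilon K_j\leq\eta_j$, we obtain \eqref{low1}. Similarly, \eqref{length}, Lemma \ref{plant}(b) and $\psi\geq0$ give, for $N_j$ large,
\[
-\log|I(x_{<n+1})|\leq\Sigma_\psi+2\epsilon n+K_j(9\epsilon n+1)+D_{n+1}\leq\Sigma_\psi+14\epsilon K_jn .
\]
This implies \eqref{low2}. Finally, $\Sigma_h\geq n[h]_n-10\epsilon K_jn$, which implies \eqref{low3}.
\end{proof}

\subsection{Proof of the Main Theorem}\label{end}

Write $B=B(\bP,\ba)$.

\subsubsection*{Proof of (a)}
Suppose $B\neq\emptyset$, and let $x\in X$ be a sequence with the prescribed averages. By Lemma \ref{log}, the point mass at $x$ satisfies the hypothesis of Proposition \ref{up}. So every $\M(d,\epsilon)$ is non-empty.

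Conversely, choose $\nu_j\in\M(j,1/j)$ and apply Proposition \ref{low} with $\eta_j=1/j$. By \eqref{low1}, $\pi x\in B$ for $\mu$-almost every $x$. \qed

\subsubsection*{Proof of (b)}
Let $\delta$ denote the double limit in the statement. It exists by monotonicity.

We first prove $\dim_HB\geq\delta$. Let $0<t<\delta$, and choose $\nu_j\in\M(j,1/j)$ with $\E_t(\nu_j)>0$. Apply Proposition \ref{low} with $\eta_j\leq1/j$ so small that
\[
(1+t)\eta_j\leq\min\{\E_t(\nu_{j-1}),\E_t(\nu_j)\}\qquad(j\geq2).
\]
By \eqref{low1}--\eqref{low3}, there are a set $G\subset\pi^{-1}B$ with $\mu(G)>0$ and an integer $n_0$ such that
\[
\mu[x_{<n}]\leq|I(x_{<n+1})|^t\qquad(x\in G,\ n\geq n_0).
\]
Only finitely many cylinders of length $n_0$ meet the support of $\mu$. Let $U$ be a closed interval shorter than all the corresponding intervals $I(\omega)$.

For $x\in G\cap\pi^{-1}U$ in the support of $\mu$, take the largest $n$ with $|I(x_{<n})|>|U|$. Then $n\geq n_0$ and $\mu[x_{<n}]\leq|U|^t$. Among the words $x_{<n}$ so obtained, retain those that have no proper prefix among them. Their intervals have disjoint interiors, and each contains an endpoint of $U$. So there are at most four of them, and $\mu(G\cap\pi^{-1}U)\leq4|U|^t$. The mass distribution principle gives $\dim_HB\geq t$.

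For the remaining assertions, we use convex combinations as in \cite{JT}. Let $t>0$. We claim that $\delta\geq t$ if the following holds:
\begin{itemize}
\item[$(*)$] For all $d\geq1$ and $\theta\in(0,1)$, there are $\nu\in\M(d,\theta)$ and a $\sigma$-invariant measure $\mu^*$ with finite alphabet such that $\E_t(\mu^*)>0$ and
\[
(1-\theta)\E_t(\nu)+\theta\E_t(\mu^*)>0 .
\]
\end{itemize}
Indeed, put $\xi=(1-\theta)\nu+\theta(\mu^*)^\N\in\M$. By concavity, $\E_t(\xi)>0$. Also $\chi(\xi)>0$, since $\chi(\mu^*)\geq h(\mu^*)>0$. Hence $\dim(\xi)>t$. For $i\leq d$ we have
\[
\Big|\int\Phi_i\,d\xi-\alpha_i\Big|\leq\theta(1+2\sup|\Phi_i|).
\]
Letting $\theta\to0$ and then $d\to\infty$ proves the claim.

If $\sum_a|I_a|^t=\infty$, then $(*)$ holds by part (a) and Lemma \ref{infty}. In particular, $\delta\geq\beta_\infty$.

We now prove $\dim_HB\leq\delta$. Let $0<t<\dim_HB$. By the previous paragraph we may assume $\sum_a|I_a|^t<\infty$. Remove from $B$ the endpoints of the intervals $I(\omega)$. What remains is the one-to-one continuous image of a Borel subset of $X$, and so is a Borel set. By Frostman's lemma \cite[Theorem 8.8]{Mat}, it carries a non-zero finite measure that gives mass at most $|U|^t$ to every interval $U$.

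Lift this measure to $X$, restrict it to a compact set of positive measure, and normalize it. By bounded convergence and Lemma \ref{log}, the result satisfies all the hypotheses of Proposition \ref{up}(b). So for all $d$ and $\eta$ there is $\nu\in\M(d,\eta)$ with $\E_t(\nu)>-\eta$.

If $f$ is expanding, this gives $\dim(\nu)>t-\eta/\inf_\M\chi$, and hence $\delta\geq t$. If $f$ is saturated, fix $\mu^*$ with $\E_t(\mu^*)>0$, which is possible since $t<\dim_HJ$. Given $\theta$, take $\eta=\theta\min\{1,\E_t(\mu^*)\}$. Then $(*)$ holds, and again $\delta\geq t$. This proves the formula.

Finally, suppose that some $\nu\in\M$ has $\chi(\nu)=0$ and $\int\Phi_i\,d\nu=\alpha_i$ for all $i$. Then $f$ is not expanding, so it is saturated. Since $\E_t(\nu)\geq0$, condition $(*)$ holds for every $0<t<\dim_HJ$. Hence $\dim_HB=\dim_HJ$. \qed

\subsubsection*{Proof of (c)}
Here $\M$ is compact, the maps $\nu\mapsto\int\Phi_i\,d\nu$ are continuous, and $\dim$ is upper semicontinuous. So (c) follows from (a) and (b) by passing to a limit point. \qed

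\section{Verification of the assumptions for the examples}\label{verif}

The three maps below have full branches, so (M1) holds for them.

\subsection{Continued fractions}

The branches of the Gauss map are $1/x-a$ on $[\frac1{a+1},\frac1a]$, and those of the R\'enyi map are $1/(1-x)-a$ on $[1-\frac1a,1-\frac1{a+1}]$, for $a\in\N$. In both cases $|f_a''|\leq2|f_a'|^2$. Hence $v_1\leq2$ and $v_{n+1}\leq2\sup_{|\omega|=n}|I(\omega)|$, so (M3) follows from (M2). In both cases $\beta_\infty=1/2$.

For the Gauss map we have $|(f^2)'|\geq4$, so (M2) holds and the map is expanding. The R\'enyi map satisfies (M2) and is saturated, by \cite[Lemmas 5.1 and 6.1]{JT} and the remark on compactly supported measures that follows the Main Theorem there.

As an example, let $\ell\geq2$ and $\alpha\in[0,1]$. Consider the numbers whose continued fraction digits satisfy $a_k=a_{2k}=\cdots=a_{\ell k}$ for a set of $k$ of density $\alpha$. The observable is the indicator of $\{y^1_0=y^2_1=\cdots=y^\ell_{\ell-1}\}$. If $\mu$ is the uniform Bernoulli measure on $n\geq1$ symbols, its integral against $\mu^\N$ is $n^{1-\ell}$. Since $\M$ is convex, Main Theorem(a) shows that the level set is non-empty. Its dimension is given by Main Theorem(b), and is at least $1/2$.

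\subsection{The map with two neutral fixed points}

For the map \eqref{farey}, the intervals $I(\omega)$ with $|\omega|=n$ are the Stern--Brocot intervals of order $n$. Their length is at most $1/(n+1)$, which gives (M2) and (M3).

The number with continued fraction digits $a_1,a_2,\ldots$ has itinerary $0^{a_1-1}1^{a_2}0^{a_3}\cdots$. So the sequences whose runs have length at most $n$ code a uniformly expanding repeller. By Jarn\'ik's theorem \cite{Jar}, its dimension tends to $1$ as $n\to\infty$. By Bowen's formula \cite{Bow}, it carries an invariant measure for which $h/\chi$ equals this dimension. Hence the map is saturated, with $J=[0,1]$.

\section{The pressure and the flat spectrum}\label{last}

\subsection{Proof of Theorem \ref{pressure}}

Put $V_N=U_N$. For admissible words $\omega$ of length $n-1$, define recursively
\[
V_{n-1}(\omega)=\frac1n\log\sum_{a\colon\omega a\text{ admissible}}e^{nV_n(\omega a)}\qquad(n=N,\ldots,1).
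\]
Then $V_0=\log Z_N(\Phi)$. For every probability vector $(p_a)$ on the admissible continuations of $\omega$,
\[
-\frac1n\sum_ap_a\log p_a+\sum_ap_aV_n(\omega a)\leq V_{n-1}(\omega),
\]
with equality when $p_a$ is proportional to $e^{nV_n(\omega a)}$. Iterating this gives
\[
\log Z_N(\Phi)=\max_\mu\Big\{\sum_{k=0}^{N-1}\frac{H_\mu(x_k\mid x_{<k})}{k+1}+\int U_N(x_{<N})\,d\mu\Big\},
\]
where $\mu$ ranges over all probability measures on $X$.

Fix $\ell$. If $k\leq N/\ell-1$, then $\Phi\circ\Theta_k$ varies by at most $\var_\ell\Phi$ on each cylinder of length $N$. The remaining $k\leq N$ have total weight $\sum1/k=O_\ell(1)$. Since $\ell$ is arbitrary,
\begin{equation}\label{dual}
\frac{\log Z_N(\Phi)}{\log N}=\max_\mu\Big\langle H_\mu(x_k\mid x_{<k})+\int\Phi\circ\Theta_k\,d\mu\Big\rangle_N+o(1).
\end{equation}

Apply Lemma \ref{limit} to the maximizers in \eqref{dual}. It shows that the upper limit of the left-hand side is at most $\max_\M(h+\int\Phi)$.

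Conversely, let $\nu\in\M$. Apply Proposition \ref{low} with $\nu_j=\nu$, $\eta_j=1/j$ and $\Phi_i=\Phi$. By bounded convergence and Fatou's lemma, the resulting measure $\mu$ satisfies
\[
\frac1n\sum_{k<n}\int\Phi\circ\Theta_k\,d\mu\to\int\Phi\,d\nu,\qquad\liminf_{n\to\infty}\frac1nH_\mu(x_{<n})\geq h(\nu).
\]
By Lemma \ref{log}, the lower limit in \eqref{dual} is at least $h(\nu)+\int\Phi\,d\nu$. This proves (a).

The function $\E_t(\nu)+q\cdot(\int\bP\,d\nu-\ba)$ is concave and upper semicontinuous in $\nu$ on the compact convex set $\M$, and affine in $q$. By (a) and the minimax theorem \cite{Sion},
\[
\inf_{q\in\R^d}P\big(q\cdot(\bP-\ba)-t\psi\big)=\max\Big\{\E_t(\nu)\colon\nu\in\M,\ \int\bP\,d\nu=\ba\Big\},
\]
where $\max\emptyset=-\infty$. At $t=0$, the right-hand side is non-negative exactly when the constraint can be met. In that case it is strictly decreasing in $t$, and it vanishes at the maximum of $\dim(\nu)$ under the constraint. Now (b) follows from Main Theorem(c). \qed

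\subsection{Proof of Theorem \ref{flat}}

Let $\Phi$ be the indicator of $\{y^1_0\neq y^2_0\}$, and define $\tau>0$ by $\tau\log2=1+\alpha/2$. Put $x_0=0$. For $k\geq1$, put $x_k=0$ if the fractional part of $\tau\log k$ is less than $1/2$, and $x_k=1$ otherwise.

Then $x_k\neq x_{2k}$ exactly when $\tau\log k$ modulo $1$ lies in a union of two arcs of total length $\alpha$. Comparison with an integral shows that $\tau\log k$ is equidistributed modulo $1$ for logarithmic averages. Hence $\langle\Phi(\Theta_kx)\rangle_N\to\alpha$.

The lengths of the runs of $x$ tend to infinity, and the continuous function $\psi$ vanishes at the two constant sequences. Hence $\langle\psi(\sigma^kx)\rangle_N\to0$.

Lemma \ref{limit}, applied to the point mass at $x$, gives $\nu\in\M$ with $\int\Phi\,d\nu=\alpha$ and $\chi(\nu)=0$. The map is saturated by Section \ref{verif}. By Main Theorem(a) and (b), the level set has dimension $\dim_HJ=1$. \qed

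\end{document}
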